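\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1:}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathsf{C}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
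\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cStab}{\overline{\mathrm{Stab}}}
\newcommand{\StabL}{\mathrm{Stab}^{\mathrm L}}
\newcommand{\StabD}{\mathrm{Stab}^{\mathrm D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Decoupling at the Boundary of Stability Manifolds\\ via Lean Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closure of the stability manifold of an arbitrary triangulated category in the space of slicings and charges. First we determine exactly where the massive and massless parts of a stability condition deform independently. This happens if and only if the support inequality holds for the objects of small phase width which have no massless subobjects or no massless quotients. This replaces a sufficient condition of Broomhead, Pauksztello, Ploog and Woolf by an optimal one, and removes their Hom-finiteness hypothesis. Second we show that the stability manifold is homotopy equivalent to its closure and to its lax closure. Third we glue stability conditions on an admissible subcategory and on its quotient, with no restriction on their phases, whenever the glueing functor shrinks masses by a factor less than one. This constant is sharp.
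\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Glossary}

\subsection*{Slicings}
\begin{itemize}
\item $\HH_\phi=P(\phi-\half,\phi+\half]$, the heart of the slicing $P$ centred at $\phi$.
\item $\epsilon$-aligned charges and approximable slicings: Definition~\ref{def:aligned}.
\item $Q*R$, the slicing glued along an admissible subcategory: Lemma~\ref{lem:glued}.
\end{itemize}

\subsection*{The spaces}
\begin{itemize}
\item $\Stab(\CC)\subseteq\StabL(\CC)\subseteq\StabD(\CC)\subseteq\cStab(\CC)$: the stability manifold, the lax closure of \cite{BPPW}, the decoupling locus and the whole closure.
\item $Y_\NN$, the space of charges on $\CC$ together with a matching point of $\cStab(\NN)$.
\end{itemize}

\subsection*{The maps}
\begin{itemize}
\item $\tau\mapsto\tau_\NN$, restriction to $\NN$, and $\Theta_\NN(Q,W)=(W,(Q,W)_\NN)\in Y_\NN$.
\item $\Phi\colon\CC/\NN\to\NN$, the glueing functor, and $\kappa$, the factor by which it scales masses.
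\end{itemize}

\section{Introduction}

\noindent
A path of Bridgeland stability conditions can leave the stability manifold because some semistable objects lose all their mass while their phases converge. Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW} showed that such a degeneration has a simple local form when the category is Hom-finite and the limit has their \emph{lax support property}. Near the limit, a stability condition amounts to a stability condition on the quotient by the massless objects together with a small one on the massless objects themselves. They call this \emph{decoupling}. We find the exact range of this phenomenon. Our results have the following features:
\begin{itemize}
\item decoupling is characterised by a support property, in any triangulated category (Theorems~\ref{thm:A} and~\ref{thm:B});
\item adding boundary points never changes the homotopy type of the stability manifold (Theorem~\ref{thm:C}); and,
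\item for admissible subcategories, decoupling becomes a global glueing construction with a sharp constant (Theorem~\ref{thm:D}).
\end{itemize}
Section~\ref{sec:comparisons} relates these to other work, in particular to \cite{Cho26,CP10,EH26,HR25}.

\subsection{Overview}

Let $\CC$ be a triangulated category and $v\colon K(\CC)\to\Lambda$ a homomorphism to a lattice of finite rank. Write $\cStab(\CC)$ for the closure of $\Stab(\CC)$ in the metric space of pairs $(P,Z)$ of a slicing and a charge. For $\sigma=(P,Z)$ in this closure, the objects whose Harder--Narasimhan (HN) factors all have charge zero form a thick subcategory $\NN$, the \defn{massless subcategory}. Let $\Lambda_\NN\subseteq\Lambda$ be the saturated sublattice it spans.

\subsubsection*{The decoupling locus}

Any $\tau=(Q,W)\in\cStab(\CC)$ near $\sigma$ restricts to a point $\tau_\NN\in\cStab(\NN)$. So near $\sigma$ there is a continuous map
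\[
\Theta_\NN(\tau)=(W,\tau_\NN)\ \in\ Y_\NN:=\Hom(\Lambda,\C)\times_{\Hom(\Lambda_\NN,\C)}\cStab(\NN).
\]
For $\NN=0$ this is the charge map. The analogue of Bridgeland's deformation theorem at $\sigma$ is the assertion that $\Theta_\NN$ is a local homeomorphism there.

Call an object $c\in P(\phi-\delta,\phi+\delta)$ \defn{$\delta$-lean} if, in the heart $P(\phi-\half,\phi+\half]$, it has no non-zero massless subobject \emph{or} it has no non-zero massless quotient. We say $\sigma$ has \defn{lean support} if there are $\delta,K>0$ such that $\norm{v(c)}\le K|Z(c)|$ for all $\delta$-lean objects $c$.

\begin{mainthm}\label{thm:A}
Let $\CC$ be any triangulated category and let $\sigma\in\cStab(\CC)$ have massless subcategory $\NN$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ has lean support;
\item $\Theta_\NN$ is a local homeomorphism at $\sigma$;
\item $\Theta_\NN$ maps every neighbourhood of $\sigma$ onto a neighbourhood of $\Theta_\NN(\sigma)$.
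\end{enumerate}
\end{mainthm}

Condition (iii) only asks that small deformations of the charge and of the massless part lift to small deformations of $\sigma$. So no weaker support property can give a deformation theorem in $\cStab(\CC)$. Define the \defn{decoupling locus} $\StabD(\CC)$ to be the set of points with lean support, and let $\StabD(\CC,\NN)$ be the stratum on which the massless subcategory is $\NN$.

\begin{mainthm}\label{thm:B}
The decoupling locus contains the lax closure $\StabL(\CC)$ of \cite{BPPW}, and $\StabD(\CC,0)=\Stab(\CC)$. Each stratum $\StabD(\CC,\NN)$ is a closed subset of an open set $V\subseteq\cStab(\CC)$ on which there is an open embedding
\[
\Psi\colon V\hookrightarrow\Stab(\CC/\NN)\times\cStab(\NN)
\]
with second component $\tau\mapsto\tau_\NN$. Moreover:
\begin{enumerate}
\item $\tau\in V$ and $\tau_\NN$ have the same massless subcategory, and $\tau$ has lean support if and only if $\tau_\NN$ does;
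\item scaling the charge of $\tau_\NN$ by $t\in[0,1]$ is a deformation retraction of $V$ onto the stratum, which preserves massless subcategories and lean support for $t>0$;
\item if the closure of $\StabD(\CC,\MM)$ meets $\StabD(\CC,\NN)$ and $\MM\ne\NN$, then $\MM\subset\NN$ and $\Lambda_\MM$ has smaller rank than $\Lambda_\NN$.
\end{enumerate}
\end{mainthm}

This strengthens the product structure in \cite[Thm.~A]{BPPW} in the three ways listed in Table~\ref{table}. The gain is real even for smooth and proper categories. For coherent systems on an elliptic curve, $\StabL(\CC)$ misses a non-empty open subset of a stratum of $\StabD(\CC)$; see \S\ref{ex:systems}. On the other hand $\StabD(\CC)\ne\cStab(\CC)$ in general; see \S\ref{ex:nil}.

\begin{table}[ht]
\begin{tabular}{lll}\toprule
 & Lax closure \cite{BPPW} & Decoupling locus\\ \midrule
Category & linear and Hom-finite & arbitrary\\
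Support property & sufficient & necessary and sufficient\\
Product structure on & a neighbourhood in $\StabL(\CC)$ & a neighbourhood in $\cStab(\CC)$\\ \bottomrule
\end{tabular}
\medskip
\caption{Summary of the differences between the two decoupling theorems}\label{table}
\end{table}

\subsubsection*{The homotopy type}

The main motivation of \cite{BPPW} was the topology of stability manifolds. The next result needs no support property at the boundary.

\begin{mainthm}\label{thm:C}
If $\Stab(\CC)\subseteq X\subseteq\cStab(\CC)$ then the inclusion $\Stab(\CC)\hookrightarrow X$ is a homotopy equivalence. Forgetting the charge is a homotopy equivalence from $\Stab(\CC)$ to the closure of the set of slicings of stability conditions.
\end{mainthm}

In particular the lax closure, and also its deepest stratum, have the homotopy type of $\Stab(\CC)$.

\subsubsection*{Admissible subcategories}

Suppose the inclusion $\NN\subseteq\CC$ has a left adjoint $i^*$ and a right adjoint $i^!$. The quotient functor $j^*\colon\CC\to\CC/\NN$ then has adjoints $j_!$ and $j_*$, and $\Phi=i^*j_*\colon\CC/\NN\to\NN$ is the \defn{glueing functor}. Choose lattices for $\NN$ and $\CC/\NN$, spanned by classes of objects, and give $\CC$ their direct sum via $(i^*,j^*)$. Any slicings $Q$ of $\NN$ and $R$ of $\CC/\NN$ glue to a slicing $Q*R$ of $\CC$. For $\xi=(R,Z)\in\Stab(\CC/\NN)$ and $\tau=(Q,U)\in\Stab(\NN)$, with mass functions $m_\xi$ and $m_\tau$, put
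\[
\kappa(\xi,\tau)=\sup_{0\ne a\in\CC/\NN}\frac{m_\tau(\Phi a)}{m_\xi(a)}\in[0,\infty].
\]

\begin{mainthm}\label{thm:D}
In this situation the following hold.
\begin{enumerate}
\item If $\kappa(\xi,\tau)<1$, there is a unique stability condition on $\CC$ with charge $Zj^*+Ui^*$ and slicing within $\frac1\pi\arcsin\kappa(\xi,\tau)$ of $Q*R$. It restricts to $\tau$. This defines a holomorphic open embedding of the open set $\{\kappa<1\}$ into $\Stab(\CC)$. Existence can fail when $\kappa=1$.
\item If $\kappa(\xi,\tau)<\infty$, then $(Q'*R',Z'j^*)\in\StabD(\CC,\NN)$ for every $(R',Z')$ in the component of $\xi$ and every limit $Q'$ of slicings from the component of $\tau$.
\item Conversely, suppose $\Phi(R(0,1])\subseteq Q[-n,n]$ for some $n$. If $(Q'*R,Zj^*)\in\StabD(\CC)$ for every phase translate $Q'$ of $Q$, then $\kappa(\xi,\tau)<\infty$.
\end{enumerate}
\end{mainthm}

Translating the phases of $\tau$ does not change $\kappa$, and scaling its charge scales $\kappa$. So whenever $\kappa$ is finite, a whole half-plane in the $\C$-orbit of $\tau$ glues to $\xi$. Corollary~\ref{cor:finite} gives two broad situations in which $\kappa$ is automatically finite.

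\subsection{Methods}

We deform slicings rather than stability conditions. A charge is $\epsilon$-aligned with a slicing $P$ if it computes the phases of $P$ up to an error $\epsilon$ and satisfies the support inequality on $P$-semistable objects. A slicing is approximable if it has such charges for every $\epsilon>0$.

\begin{mainthm}\label{thm:E}
Let $P$ be approximable and $0\le\epsilon<\half$. A charge $W$ belongs to a stability condition $(Q,W)$ with $d(P,Q)\le\epsilon$ if and only if it is $\epsilon$-aligned with $P$. The slicing $Q$ is unique.
\end{mainthm}

Aligned charges form a convex cone, so Theorem~\ref{thm:C} follows using a partition of unity. For Theorem~\ref{thm:A} we cut a semistable object in two ways, by removing a massless subobject or a massless quotient. One cut bounds its deformed phase from above and the other from below. For the converse we rotate the massless phases and compare two nearby stability conditions.

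\section{Notation and preliminaries}

\noindent
The category $\CC$ is essentially small, and need not be linear. Fix an inner product on $\Lambda\otimes\R$. We write $\norm c$ for $\norm{v(c)}$ and $Z(c)$ for $Z(v(c))$, and give charges the operator norm.

\subsection{Slicings}

Slicings are as in \cite[Def.~3.3]{Bri07} and are not assumed locally finite. For an interval $I$, the category $P(I)$ consists of the objects with HN phases in $I$, and $c^I\in P(I)$ is the corresponding truncation of $c$. The distance $d(P,Q)$ is the infimum of those $\epsilon$ with $Q(\phi)\subseteq P[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$ \cite[Lem.~6.1]{Bri07}. We write $P^\eta(\phi)=P(\phi-\eta)$ for the translate of $P$, and
\[
\HH_\phi=P(\phi-\half,\phi+\half].
\]
In this abelian category, passing to a subobject cannot raise the maximal phase, and passing to a quotient cannot lower the minimal phase. We write t-structures as pairs $(\TT,\FF)$ with $\TT[1]\subseteq\TT$, $\Hom(\TT,\FF)=0$ and $\CC=\TT*\FF$.

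Let $S(I)=\{re^{i\pi\theta}:r\ge0,\ \theta\in I\}$. If $I$ has length $|I|<1$ then $S(I)$ is closed under sums, and
\begin{equation}\label{eq:sector}
\Big|\sum w_k\Big|\ge\cos\big(\tfrac\pi2|I|\big)\sum|w_k|\qquad\text{for }w_k\in S(I).
\end{equation}
The cosine is at least $\half$ when $|I|\le\frac23$.

\subsection{Spaces of stability conditions}

A pre-stability condition is a pair $(P,Z)$ with $Z(c)\in\R_{>0}e^{i\pi\phi}$ for $0\ne c\in P(\phi)$. It is a stability condition if also $\norm c\le K|Z(c)|$ for some $K$ and all semistable $c$. Pairs carry the generalised metric $\max\{d(P,Q),\norm{Z-W}\}$. We use these standard facts.
\begin{enumerate}[(S1)]
\item Pre-stability conditions with equal charges and $d(P,Q)<1$ are equal \cite[Lem.~6.4]{Bri07}.
\item The charge map on $\Stab(\CC)$ is a local homeomorphism \cite{Bri07,Bay19}.
\item We have $m(b)\le m(a)+m(c)$ for each triangle $a\to b\to c$ \cite[Prop.~3.3]{Ike21}. Also $\sup_c|\log(m_\sigma(c)/m_\tau(c))|$ tends to $0$ as $\tau\to\sigma$ \cite[Prop.~8.1]{Bri07}, and so is finite on each component.
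\end{enumerate}
The first two have the following consequence.
\begin{enumerate}[(S1),resume]
\item Let $(P_x,W_x)$ be a continuous family of slicings and charges. If each $W_x$ is the charge of a stability condition $\tau_x$ whose slicing is at distance less than $\half$ from $P_x$, then $\tau_x$ is continuous in $x$.
\end{enumerate}
Indeed (S2) gives a continuous lift of $W_x$ through $\tau_{x_0}$, which equals $\tau_x$ near $x_0$ by (S1).

\subsection{Massless objects}

Let $\sigma=(P,Z)\in\cStab(\CC)$. Passing to the limit gives $Z(c)\in\R_{\ge0}e^{i\pi\phi}$ for $c\in P(\phi)$, and $P$ is locally finite by Lemma~\ref{lem:aligned} below. So $\sigma$ is a lax pre-stability condition in the sense of \cite{BPPW}. Let $\NN$ be its massless subcategory. We need four facts from \cite{BPPW}, numbered as in its latest version. Their proofs use neither Hom-finiteness nor a support property.
\begin{enumerate}[(M1)]
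\item $\NN$ is thick, $P$ restricts to a slicing $P_\NN$ of $\NN$, and $\NN\cap\HH_\phi=\{c\in\HH_\phi:Z(c)=0\}$ is a Serre subcategory of $\HH_\phi$ (Prop.~4.4).
\item The images of the $P(\phi)$ form a slicing $P_{\CC/\NN}$, and $\sigma_{\CC/\NN}=(P_{\CC/\NN},Z)$ is a pre-stability condition on $\CC/\NN$. The pair $(P_\NN,P_{\CC/\NN})$ determines $P$, and descent does not increase distances (Cor.~3.3, Prop.~3.7, Cor.~3.8).
\item Any slicing $Q$ with $d(P,Q)<\frac16$ restricts to a slicing $Q_\NN$ of $\NN$, that is, the $Q$-HN factors of objects of $\NN$ lie in $\NN$ (Lem.~4.6).
\item Two points of $\cStab(\CC)$ are equal if they have the same charge, the same massless subcategory, the same slicing on it, and slicings at distance less than $1$ (Lem.~4.22).
\end{enumerate}

We use the lattices $\Lambda_\NN$ for $\NN$ and $\Lambda/\Lambda_\NN$ for $\CC/\NN$. For $\tau=(Q,W)\in\cStab(\CC)$ with $d(P,Q)<\frac16$ put $\tau_\NN=(Q_\NN,W|_{\Lambda_\NN})$. Restriction preserves stability conditions and does not increase distances. Hence $\tau_\NN\in\cStab(\NN)$, and $\Theta_\NN$ is defined and continuous on this neighbourhood of $\sigma$. Let $p$ be the orthogonal projection onto $\Lambda_\NN\otimes\R$. Then
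\begin{equation}\label{eq:Y}
Y_\NN\cong\Hom(\Lambda/\Lambda_\NN,\C)\times\cStab(\NN),\qquad(W,\tau_\NN)\mapsto(W-Wp,\tau_\NN).
\end{equation}

\section{Approximation and deformation of slicings}

\subsection{Aligned charges}

\begin{definition}\label{def:aligned}
Let $0\le\epsilon<\half$. A charge $W$ is \defn{$\epsilon$-aligned} with a slicing $P$, with constant $L$, if
\[
0\ne W(c)\in S[\phi-\epsilon,\phi+\epsilon]\quad\text{and}\quad\norm c\le L|W(c)|
\]
for all $\phi$ and all $0\ne c\in P(\phi)$. The slicing $P$ is \defn{approximable} if it has an $\epsilon$-aligned charge for every $0<\epsilon<\half$.
\end{definition}

Thus $(P,W)$ is a stability condition precisely when $W$ is $0$-aligned with $P$.

\begin{lemma}\label{lem:aligned}
\begin{enumerate}
\item The charges $\epsilon$-aligned with $P$ form a convex cone.
\item Suppose $W$ is $\epsilon$-aligned with $P$ with constant $L$, that $d(P,Q)\le\epsilon'$ and that $\epsilon+\epsilon'<\half$. Then $W$ is $(\epsilon+\epsilon')$-aligned with $Q$ with constant $L/\cos\pi(\epsilon+\epsilon')$. In particular the slicing of any point of $\cStab(\CC)$ is approximable.
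\item Let $P$ be approximable, $|I|<1$ and $c\in P(I)$. Among the filtrations of $c$ with factors in $P(I)$, the number of non-zero factors is bounded, and only finitely many classes in $\Lambda$ occur as factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:sector}, applied in (2) to the $P$-HN factors of a $Q$-semistable object. For (3) take an $\epsilon$-aligned $W$ with $|I|+2\epsilon<1$, and let $\theta$ be the midpoint of $I$. Non-zero semistable objects have non-zero class. So a large multiple $\lambda$ of $\Re(e^{-i\pi\theta}W)$ satisfies $\lambda(a)\ge\max\{1,\norm a\}$ for all $0\ne a\in P(I)$. The values of $\lambda$ on the factors add up to $\lambda(c)$.
\end{proof}

We shall construct slicings from families of t-structures.

\begin{lemma}\label{lem:assembly}
Let $P$ be approximable and $0\le\epsilon<\half$. Let $(\TT_\phi,\FF_\phi)_{\phi\in\R}$ be t-structures with
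\[
\TT_{\phi+1}=\TT_\phi[1],\qquad\TT_\psi\subseteq\TT_\phi\ \text{ for }\phi<\psi,\qquad P({>}\phi+\epsilon)\subseteq\TT_\phi\subseteq P({\ge}\phi-\epsilon).
\]
Then $Q(\phi)=\bigcap_{\gamma>0}(\TT_{\phi-\gamma}\cap\FF_{\phi+\gamma})$ is a slicing, and $d(P,Q)\le\epsilon$.
\end{lemma}

\begin{proof}
Taking orthogonals gives $P({<}\phi-\epsilon)\subseteq\FF_\phi\subseteq P({\le}\phi+\epsilon)$. So $\TT_\alpha\cap\FF_\beta\subseteq P[\alpha-\epsilon,\beta+\epsilon]$, and $Q(\phi)\subseteq P[\phi-\epsilon,\phi+\epsilon]$. The shift and Hom-vanishing axioms are immediate.

Given $c$, choose $\alpha_0<\dots<\alpha_n$ with gaps less than $1-2\epsilon$ and $c\in\TT_{\alpha_0}\cap\FF_{\alpha_n}$. Truncation filters $c$ with factors in the categories $\TT_{\alpha_{k-1}}\cap\FF_{\alpha_k}$. By Lemma~\ref{lem:aligned}(3) the number of non-zero factors stays bounded as we refine the partition. Take a refinement for which this number is maximal. Each non-zero factor $a$ then lies in $\TT_\psi$ or in $\FF_\psi$, for every $\psi$. Hence $a\in Q(\phi)$ for $\phi=\sup\{\psi:a\in\TT_\psi\}$. These phases decrease weakly along the filtration, and merging the factors of equal phase gives an HN filtration.
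\end{proof}

\subsection{Deformation}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Necessity is Lemma~\ref{lem:aligned}(2) and uniqueness is (S1). So let $W$ be $\epsilon$-aligned with $P$ with constant $L$, and put $\ell_\phi=\Im(e^{-i\pi\phi}W)$. This is positive on the non-zero objects of $P(\phi+\epsilon,\phi+\half]$ and negative on those of $P(\phi-\half,\phi-\epsilon)$.

\Step{1} Construction of t-structures.

Let $\mathcal T_\phi\subseteq\HH_\phi$ consist of the objects with $\ell_\phi>0$ on all non-zero quotients, and $\mathcal F_\phi\subseteq\HH_\phi$ of those with $\ell_\phi\le0$ on all subobjects. Considering images shows $\Hom(\mathcal T_\phi,\mathcal F_\phi)=0$.

Fix $c\in\HH_\phi$. Call a subobject $s\subseteq c$ \emph{tight} if $s\in P({\ge}\phi-\epsilon)$ and $c/s\in P({\le}\phi+\epsilon)$. Given any $s$, first replace it by $s^{\ge\phi-\epsilon}$, and then replace the new $s$ by the preimage of $(c/s)^{>\phi+\epsilon}$. The result is tight, and $\ell_\phi$ has strictly increased unless $s$ was already tight. Tight subobjects lie between the tight subobjects $c^{>\phi+\epsilon}$ and $c^{\ge\phi-\epsilon}$. If $s\subseteq s'$ are tight then $s'/s\in P[\phi-\epsilon,\phi+\epsilon]$. By Lemma~\ref{lem:aligned}(3), tight subobjects have finitely many classes and form chains of bounded length.

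So $\ell_\phi$ attains a maximum on the subobjects of $c$, and there is a minimal subobject $s$ attaining it. Then $s\in\mathcal T_\phi$ and $c/s\in\mathcal F_\phi$, so we have a torsion pair. Tilting \cite{HRS96} gives a t-structure
\[
\TT_\phi=P({>}\phi+\half)*\mathcal T_\phi,\qquad\FF_\phi=\mathcal F_\phi*P({\le}\phi-\half).
\]
We have $\TT_{\phi+1}=\TT_\phi[1]$, $P({>}\phi+\epsilon)\subseteq\TT_\phi$ and $P({<}\phi-\epsilon)\subseteq\FF_\phi$. By orthogonality $\TT_\phi\subseteq P({\ge}\phi-\epsilon)$ and $\FF_\phi\subseteq P({\le}\phi+\epsilon)$.

\Step{2} If $|\psi-\phi|<\half-\epsilon$ and $0\ne a\in\TT_\psi\cap\FF_\phi$, then $\psi<\phi$ and $0\neq W(a)\in S(\psi,\phi]$.

The object $a$ lies in $P[\psi-\epsilon,\phi+\epsilon]\subseteq\HH_\phi\cap\HH_\psi$. Let $a_1,\dots,a_n$ be its $P$-HN factors, of phases $\theta_1>\dots>\theta_n$. Write $e^{-i\pi\phi}W(a_k)=x_k+iy_k$ and $t_k=\tan\pi(\theta_k-\phi)$. Alignment gives $\Re(e^{-i\pi\theta_k}W(a_k))\ge\cos(\pi\epsilon)|W(a_k)|$, whence
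\[
x_k+t_ky_k\ge\cos(\pi\epsilon)|W(a_k)|.
\]
The partial sums $Y_k=y_1+\dots+y_k$ are non-positive because $a\in\mathcal F_\phi$. Summation by parts gives
\[
\sum_kt_ky_k=\sum_{k<n}(t_k-t_{k+1})Y_k+t_nY_n\le t_nY_n.
\]
Adding the previous inequalities and multiplying by $\cos\pi(\theta_n-\phi)$, we find
\begin{equation}\label{eq:abel}
\Re\big(e^{-i\pi\theta_n}W(a)\big)\ge\cos\pi(\theta_n-\phi)\cos(\pi\epsilon)\sum_k|W(a_k)|>0.
\end{equation}
So $W(a)\in\R_{>0}e^{i\pi\alpha}$ with $|\alpha-\theta_n|<\half$, and therefore $|\alpha-\phi|<1$ and $|\alpha-\psi|<1$. Now $\ell_\phi(a)\le0<\ell_\psi(a)$ says that $\psi<\alpha\le\phi$.

\Step{3} The t-structures are nested.

It suffices to show that any morphism $t\to f$ with $t\in\TT_\psi$ and $f\in\FF_\phi$ vanishes when $0<\psi-\phi<\half-\epsilon$. It factors through a morphism $t'\to f'$, where $t'=t^{\le\phi+\epsilon}$ and $f'=f^{\ge\psi-\epsilon}$ both lie in $P[\psi-\epsilon,\phi+\epsilon]\subseteq\HH_\phi$. Here $t'\in\TT_\psi$ since $t^{>\phi+\epsilon}[1]\in\TT_\psi$, and similarly $f'\in\FF_\phi$. Let $k$ and $a$ be the kernel and image of $t'\to f'$ in $\HH_\phi$. Then $a\in\mathcal F_\phi$. Also $a\in\TT_\psi$, because $k[1]\in P({>}\phi+\half)\subseteq\TT_\psi$. So $a=0$ by Step~2.

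\Step{4} Conclusion.

Lemma~\ref{lem:assembly} provides a slicing $Q$ with $d(P,Q)\le\epsilon$. For $0\ne a\in Q(\phi)$ apply Step~2 to $\TT_{\phi-\gamma}\cap\FF_{\phi+\gamma}$ and let $\gamma\to0$. This gives $W(a)\in\R_{>0}e^{i\pi\phi}$, and \eqref{eq:abel} gives $\norm a\le L|W(a)|/\cos^2(\pi\epsilon)$.
\end{proof}

\begin{corollary}\label{cor:restrict}
In Theorem~\ref{thm:E}, suppose $P$ restricts to a thick subcategory $\NN$, each $\NN\cap\HH_\phi$ is a Serre subcategory of $\HH_\phi$, and $(P_\NN,W|_{\Lambda_\NN})$ is a stability condition. Then $Q$ restricts to $P_\NN$.
\end{corollary}

\begin{proof}
Let $c\in P_\NN(\phi)$ and $|\psi-\phi|<\half$. In $\HH_\psi$ the subobjects of $c$ lie in $P_\NN({\le}\phi)$ and its quotients lie in $P_\NN({\ge}\phi)$. So $c\in\mathcal F_\psi$ for $\psi>\phi$ and $c\in\mathcal T_\psi$ for $\psi<\phi$. Thus $c\in Q(\phi)$.
\end{proof}

\subsection{Completeness}

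\begin{proposition}\label{prop:complete}
Every Cauchy sequence of approximable slicings converges. Hence $\cStab(\CC)$ is complete.
\end{proposition}

\begin{proof}
Pass to a subsequence $(P_n)_{n\ge3}$ with $d(P_n,P_{n+1})\le2^{-n}$, and put $\epsilon_n=2^{1-n}$. The aisles $P_n({>}\phi+\epsilon_n)$ increase with $n$. Let $\TT_\phi$ be their union and $\FF_\phi=\bigcap_nP_n({\le}\phi+\epsilon_n)$ its right orthogonal. For each $n$ we have
\[
P_n({>}\phi+\epsilon_n)\subseteq\TT_\phi\subseteq P_n({>}\phi-\epsilon_n)\quad\text{and}\quad P_n({\le}\phi-\epsilon_n)\subseteq\FF_\phi.
\]
To see that $\CC=\TT_\phi*\FF_\phi$, it is therefore enough to decompose each $c\in P_n(\phi-\epsilon_n,\phi+\epsilon_n]$ for one $n$. The truncations $c_m\in P_m({>}\phi+\epsilon_m)$ of $c$, for $m\ge n$, filter it with factors in this same category. By Lemma~\ref{lem:aligned}(3) they stabilise. For large $m$ we then have $c_m\in\TT_\phi$, and the cone of $c_m\to c$ lies in $\FF_\phi$. Lemma~\ref{lem:assembly} now gives a slicing $Q$, independent of $n$, with $d(P_n,Q)\le\epsilon_n$ for every $n$.
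\end{proof}

\section{The homotopy type of the closure}

\begin{proposition}\label{prop:dense}
There is a homotopy $h\colon\cStab(\CC)\times[0,1]\to\cStab(\CC)$ with $h_0=\mathrm{id}$ such that $h_t$ takes values in $\Stab(\CC)$ for every $t>0$.
\end{proposition}

\begin{proof}
For $\tau\in\Stab(\CC)$, with charge $W_\tau$, let $O_\tau$ be the set of $(\sigma,t)$ for which the distance from $\sigma$ to $\tau$ is less than $t/8$. These open sets cover the metrisable space $\cStab(\CC)\times(0,1]$. Choose a locally finite partition of unity $(\rho_\tau)$ subordinate to them, and set
\[
W(\sigma,t)=\sum_\tau\rho_\tau(\sigma,t)W_\tau.
\]
If $\sigma=(P,Z)$ then $\norm{W(\sigma,t)-Z}\le t/8$, and $W(\sigma,t)$ is $t/8$-aligned with $P$ by Lemma~\ref{lem:aligned}. Let $h_t(\sigma)$ be the stability condition with this charge given by Theorem~\ref{thm:E}. It is continuous in $(\sigma,t)$ by (S4). It lies within $t/8$ of $\sigma$, so it extends continuously by $h_0(\sigma)=\sigma$.
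\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The homotopy $h$ preserves both $X$ and $\Stab(\CC)$. So $h_1\colon X\to\Stab(\CC)$ is homotopy inverse to the inclusion. Scaling charges is a deformation retraction of $\cStab(\CC)$ onto its subspace of points $(P,0)$, and these $P$ are exactly the limits of slicings of stability conditions.
\end{proof}

\section{The lean support property}

\subsection{Lean objects}

Fix $\sigma=(P,Z)\in\cStab(\CC)$ with massless subcategory $\NN$.

\begin{definition}
Let $0<\delta<\half$. An object $c$ is \defn{$\delta$-lean} if, for some $\phi$, it lies in $P(\phi-\delta,\phi+\delta)$ and has either no non-zero massless subobject in $\HH_\phi$ or no non-zero massless quotient in $\HH_\phi$. We say $\sigma$ has \defn{lean support}, of width $\delta$ and with constant $K$, if $\norm c\le K|Z(c)|$ for all $\delta$-lean $c$.
\end{definition}

The width can always be decreased. Recall from \cite[Def.~4.9]{BPPW} that $\sigma$ has lax support if, for some $\delta>0$, such an inequality holds for all indecomposable $c\notin\NN$ lying in some $P(\phi-\delta,\phi+\delta)$. The lax closure $\StabL(\CC)$ is the set of these points of $\cStab(\CC)$.

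\begin{lemma}\label{lem:laxlean}
Lax support implies lean support. If $\NN=0$, then $\sigma$ has lean support if and only if it is a stability condition.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:aligned}(3) a $\delta$-lean object is a finite direct sum of indecomposables. A summand is both a subobject and a quotient, so none is massless. Now add the lax support inequalities and use \eqref{eq:sector}. If $\NN=0$ then every object of $P(\phi-\delta,\phi+\delta)$ is lean, and \eqref{eq:sector} applied to HN factors gives the second claim.
\end{proof}

\begin{lemma}\label{lem:cut}
Each $c\in P(\phi-\delta,\phi+\delta)$ fits into short exact sequences in $\HH_\phi$
\[
0\to n\to c\to l\to0\qquad\text{and}\qquad0\to k\to c\to q\to0
\]
in which $n$ and $q$ are massless, and $l,k\in P(\phi-\delta,\phi+\delta)$ are $\delta$-lean.
\end{lemma}

\begin{proof}
Call a massless subobject $n\subseteq c$ \emph{saturated} if $c/n\in P(\phi-\delta,\phi+\delta)$. Given any massless $n\subseteq c$, let $\tilde n$ be the preimage of $(c/n)^{\ge\phi+\delta}$. Then $Z(\tilde n)\in S[\phi+\delta,\phi+\half]$. Also $Z(\tilde n)\in S(\phi-\half,\phi+\delta)$, because $\tilde n\subseteq c$. So $Z(\tilde n)=0$, and $\tilde n$ is a saturated massless subobject containing $n$.

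A chain of saturated subobjects filters $c$ with factors in $P(\phi-\half,\phi+\delta)$. By Lemma~\ref{lem:aligned}(3) there is a maximal one, $n$. It is then maximal among all massless subobjects, so $l=c/n$ has no non-zero massless subobject. The second sequence is obtained dually.
\end{proof}

\subsection{Lifting deformations}\label{sec:lifting}

For the rest of this section $\sigma$ has lean support of width $\delta\le\frac1{20}$ with constant $K$. Put
\[
B(\sigma)=\{(Q,W)\in\cStab(\CC):d(P,Q)<\delta,\ K\norm{W-Z}<\sin\pi\delta\}.
\]
Let $(Q,W)\in B(\sigma)$ and $c\in Q(\phi)$. Then $c\in P(\phi-\delta,\phi+\delta)$. Since $\HH_\phi[-1]\subseteq Q({<}\phi)$ and $\HH_\phi[1]\subseteq Q({>}\phi)$, in the abelian category $\HH_\phi$
\begin{equation}\label{eq:subs}
\text{subobjects of $c$ lie in }Q[\phi-\half-\delta,\phi],\qquad\text{quotients lie in }Q[\phi,\phi+\half+\delta].
\end{equation}
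The lean subobject $k\subseteq c$ of Lemma~\ref{lem:cut} has $Z(k)=Z(c)$ and $|W(k)-Z(c)|\le\sin(\pi\delta)|Z(c)|$. Hence $W(k)\in S[\phi-2\delta,\phi+2\delta]$ and $|W(k)|\ge\half|Z(c)|$. As $\half+3\delta<\frac23$, inequality \eqref{eq:sector} gives
\begin{equation}\label{eq:quarter}
|W(k)+w|\ge\tfrac14|Z(c)|\qquad\text{for all }w\in S[\phi,\phi+\half+\delta].
\end{equation}

\begin{lemma}\label{lem:massless}
The pre-stability condition $\sigma_{\CC/\NN}$ is a stability condition. Each $\tau\in B(\sigma)$ has the same massless subcategory as $\tau_\NN$.
\end{lemma}

\begin{proof}
For $c\in P(\phi)$, the class of $c$ in $\Lambda/\Lambda_\NN$ is that of $k$, and $\norm k\le K|Z(c)|$. This is the support property. If $\tau=(Q,W)$ and $c\in Q(\phi)$, then \eqref{eq:quarter} with $w=W(c/k)$ gives $|W(c)|\ge\frac14|Z(c)|$. So $W(c)=0$ forces $c\in\NN$.
\end{proof}

\begin{proposition}\label{prop:exist}
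Let $W$ be a charge and $(Q_\NN,W|_{\Lambda_\NN})\in\Stab(\NN)$. Suppose $d(P_\NN,Q_\NN)\le\epsilon$ and $K\norm{W-Z}\le\sin\pi\epsilon$ for some $\epsilon<\delta$. Then there is a unique stability condition $(Q,W)$ with $d(P,Q)\le\epsilon$, and $Q$ restricts to $Q_\NN$.
\end{proposition}

\begin{proof}
Let $0\ne c\in P(\phi)$, and take the sequences of Lemma~\ref{lem:cut}. We have $\norm k\le K|Z(c)|$, so $W(k)\in S[\phi-\epsilon,\phi+\epsilon]$ and $|W(k)|\ge\half|Z(c)|$. The quotient $q$ lies in $P_\NN[\phi,\phi+\half]$, so its $Q_\NN$-HN factors $q_r$ have phases in $[\phi-\epsilon,\phi+\half+\epsilon]$. Therefore
\[
W(c)\in S[\phi-\epsilon,\phi+\half+\epsilon]\qquad\text{and}\qquad|W(c)|\ge\tfrac14|Z(c)|+\half\sum_r|W(q_r)|.
\]
The right-hand side is positive, since $c=q$ if $Z(c)=0$. By lean support and the support property on $\NN$, it is also at least a fixed multiple of $\norm k+\norm q\ge\norm c$.

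The other sequence gives $W(c)\in S[\phi-\half-\epsilon,\phi+\epsilon]$ in the same way. So $W$ is $\epsilon$-aligned with $P$, and Theorem~\ref{thm:E} applies. The slicing $Q$ restricts to $\NN$ by (M3), and the restriction is $Q_\NN$ by (S1).
\end{proof}

To pass to the closure we need an estimate which stays uniform as masses in $\NN$ tend to zero.

\begin{proposition}\label{prop:compare}
Let $(Q,W),(Q',W')\in B(\sigma)$ be stability conditions with $d(Q_\NN,Q'_\NN)\le\gamma$, where $0<\gamma<\delta$. Let $U\in\Hom(\Lambda_\NN,\C)$ be $\gamma/3$-aligned with $Q_\NN$ with constant $L$, and put
\[
K_1=K\Big(1+\frac{2L\norm U}{\sin(\pi\gamma/6)}\Big).
\]
If $4K_1\norm{W-W'}\le\sin\pi\gamma$ then $d(Q,Q')\le2\gamma$.
\end{proposition}

\begin{proof}
Let $0\ne c\in Q(\phi)$, with the sequence $0\to k\to c\to q\to0$ of Lemma~\ref{lem:cut}. By \eqref{eq:subs} and (M3), truncation with respect to $Q$ gives a triangle $y\to q\to x$ with
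\[
y\in Q_\NN[\phi+\gamma,\phi+\half+\delta]\qquad\text{and}\qquad x\in Q_\NN[\phi,\phi+\gamma).
\]
Clearly $x\in\HH_\phi$ and $y\in P({>}\phi-\delta)$. As $y$ is an extension of $x[-1]$ and $q$, it also lies in $\HH_\phi$. Let $b$ be the kernel of $c\to x$, so that $0\to k\to b\to y\to0$ is exact. Then $b\in P(\phi-\delta,\phi+\delta)$ and $Z(b)=Z(c)$.

\Step{1} $\norm b\le K_1|Z(c)|$.

Lemma~\ref{lem:cut} gives a massless $n\subseteq b$ with lean quotient $l$. From $v(k)+v(y)=v(n)+v(l)$ we obtain $\norm{v(y)-v(n)}\le2K|Z(c)|$. By \eqref{eq:subs}, $n\in Q_\NN[\phi-\half-\delta,\phi]$. Put $\lambda=\Im(e^{-i\pi(\phi+\gamma/2)}U)$. Alignment, applied to the $Q_\NN$-HN factors, gives $\lambda(n)\le0$ and $\lambda(y)\ge\sin(\pi\gamma/6)\norm y/L$. So
\[
\sin(\pi\gamma/6)\norm y/L\le\lambda(y)-\lambda(n)\le2K\norm U|Z(c)|.
\]
The claim follows from $\norm b\le\norm k+\norm y$.

\Step{2} $W'(c)\in S[\phi-3\delta,\phi+2\gamma]$.

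We have $b\in Q[\phi-2\delta,\phi]$ by \eqref{eq:subs}, so $W(b)\in S[\phi-2\delta,\phi]$. Also $|W(b)|\ge\frac14|Z(c)|$ by \eqref{eq:quarter}. By Step~1, $|W'(b)-W(b)|\le\sin(\pi\gamma)|W(b)|$. Hence $W'(b)\in S[\phi-3\delta,\phi+\gamma]$. Finally $x\in Q'_\NN[\phi-\gamma,\phi+2\gamma]$, and $W'(c)=W'(b)+W'(x)$.

\Step{3} Conclusion.

The dual argument, starting from the other sequence of Lemma~\ref{lem:cut}, gives $W'(c)\in S[\phi-2\gamma,\phi+3\delta]$. So $W'(c)\in S[\phi-2\gamma,\phi+2\gamma]$. Since $W'$ is $2\delta$-aligned with $Q$ by Lemma~\ref{lem:aligned}(2), it is in fact $2\gamma$-aligned with $Q$. Theorem~\ref{thm:E} and (S1) give $d(Q,Q')\le2\gamma$.
\end{proof}

\section{The decoupling locus}

\subsection{Lean support is sufficient}

The next result proves (i)$\,\Rightarrow\,$(ii) in Theorem~\ref{thm:A}, with explicit neighbourhoods. The implication (ii)$\,\Rightarrow\,$(iii) is trivial.

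\begin{theorem}\label{thm:ball}
Let $\sigma=(P,Z)$ have lean support of width $\delta\le\frac1{20}$ with constant $K$. Then $\Theta_\NN$ is a homeomorphism from $B(\sigma)$ onto the open set
\[
B'(\sigma)=\{(W,(Q_\NN,W|_{\Lambda_\NN}))\in Y_\NN:d(P_\NN,Q_\NN)<\delta,\ K\norm{W-Z}<\sin\pi\delta\}.
\]
\end{theorem}

\begin{proof}
Let $B'_0\subseteq B'(\sigma)$ be the subset where the second component is a stability condition. It is dense by \eqref{eq:Y}. By Proposition~\ref{prop:exist} and (S1), $\Theta_\NN$ restricts to a bijection $B(\sigma)\cap\Stab(\CC)\to B'_0$. Let $G$ be its inverse.

Let $(y_r)$ be a sequence in $B'_0$ which converges in $B'(\sigma)$, and write $G(y_r)=(Q_r,W_r)$. Given $0<\gamma<\delta$, choose $r_0$ with $d((Q_r)_\NN,(Q_{r_0})_\NN)\le\gamma/3$ for $r\ge r_0$. By Lemma~\ref{lem:aligned}(2), the single charge $U=W_{r_0}|_{\Lambda_\NN}$ is $\gamma/3$-aligned with all these $(Q_r)_\NN$, with a common constant. So $K_1$ in Proposition~\ref{prop:compare} is independent of $r$, and $d(Q_r,Q_s)\le2\gamma$ for large $r$ and $s$. Thus $G(y_r)$ is Cauchy, and it converges by Proposition~\ref{prop:complete}. The hypotheses of Proposition~\ref{prop:exist} hold for all large $r$ with one $\epsilon<\delta$, so the limit lies in $B(\sigma)$.

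A map on a dense subset of a metric space with this property extends continuously. So we obtain $G\colon B'(\sigma)\to B(\sigma)$. Both $\Theta_\NN G$ and $G\Theta_\NN$ are the identity on dense subsets, hence everywhere.
\end{proof}

\subsection{Lean support is necessary}

\begin{proof}[Proof of (iii)$\,\Rightarrow\,$(i) in Theorem~\ref{thm:A}]
By hypothesis, points of $Y_\NN$ close enough to $\Theta_\NN(\sigma)=(Z,(P_\NN,0))$ lift to points arbitrarily close to $\sigma$.

\Step{1} The support inequality holds modulo $\Lambda_\NN$.

Write $\norm c'$ for the norm of the class of $c$ in $\Lambda/\Lambda_\NN$. There is $r>0$ such that, whenever $Z'$ vanishes on $\Lambda_\NN$ and $\norm{Z'-Z}\le r$, the point $(Z',(P_\NN,0))$ has a lift with slicing within $\frac16$ of $P$. Hence $\Re(e^{-i\pi\phi}Z'(c))\ge0$ for $c\in P(\phi)$. Take $Z'=Z-re^{i\pi\phi}\lambda$, where $\lambda$ is a real functional on $\Lambda/\Lambda_\NN$ of norm at most one with $\lambda(c)=\norm c'$. This gives $r\norm c'\le|Z(c)|$. By \eqref{eq:sector},
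\begin{equation}\label{eq:quotient}
r\norm c'\le2|Z(c)|\qquad\text{for }c\in P(\phi-\tfrac14,\phi+\tfrac14).
\end{equation}

Now choose $0<\eta<\frac1{20}$ so small that both points $(Z,(P_\NN^{\pm\eta},0))$ have lifts with slicings within $\frac1{20}$ of $P$. Let $\sigma'=(P',Z)$ be the lift for $+\eta$, and put $\delta=\eta/8$. Let $0\ne c\in P(\phi-\delta,\phi+\delta)$ have no non-zero massless subobject in $\HH_\phi$.

\Step{2} $c\in P'(\phi-\delta,\phi+\delta)$.

All terms and factors of the $P'$-HN filtration of $c$ lie in $P(\phi-\delta-\frac1{10},\phi+\delta+\frac1{10})$, so it is a filtration in $\HH_\phi$. Its first factor is a subobject of $c$. That factor therefore has non-zero charge in $S(\phi-\half,\phi+\delta)$, and so has $P'$-phase less than $\phi+\delta$.

The last factor $b$, of $P'$-phase $\theta$, is a quotient of $c$, so $b\in P({>}\phi-\delta)$. If $Z(b)\ne0$ then $\theta>\phi-\delta$, by the same reasoning. If $Z(b)=0$ then $b\in P_\NN(\theta-\eta)$, and again $\theta>\phi-\delta$.

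\Step{3} $\norm c\le K|Z(c)|$, with $K$ independent of $c$ and $\phi$.

Choose $\rho>0$ such that the points of $Y_\NN$ within $\rho$ of $\Theta_\NN(\sigma)$ have lifts with slicings within $\delta$ of $P$. Choose a stability condition $(Q,W)$ at distance less than $\min\{\rho,\delta\}$ from $\sigma'$. For small $t>0$ put $W'=Z+te^{-i\pi\eta}Wp$. Then $(Q_\NN^{-\eta},W'|_{\Lambda_\NN})$ is a stability condition on $\NN$, and together with $W'$ it forms a point within $\rho$ of $\Theta_\NN(\sigma)$. So $W'$ is the charge of a point of $\cStab(\CC)$ whose slicing is within $\delta$ of $P$. None of these choices depends on $c$.

It follows that $W'(c)\in S[\phi-2\delta,\phi+2\delta]$. By Step~2, $c\in Q[\phi-2\delta,\phi+2\delta]$. So $W(c)$ lies in this sector too, and $\norm c\le L|W(c)|$ for a constant $L$ depending only on $(Q,W)$. Since $e^{i\pi\eta}W'(c)\in S[\phi+6\delta,\phi+10\delta]$, we get
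\[
\sin(4\pi\delta)\,|W(c)|\le\big|W(c)-t^{-1}e^{i\pi\eta}W'(c)\big|.
\]
The charge $W-t^{-1}e^{i\pi\eta}W'$ vanishes on $\Lambda_\NN$. By \eqref{eq:quotient} the right-hand side is at most a fixed multiple of $|Z(c)|$, as required.

Objects with no non-zero massless quotient are treated dually, using $-\eta$ in place of $\eta$. So $\sigma$ has lean support of width $\delta$.
\end{proof}

\subsection{Neighbourhoods of strata}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first sentence is Lemma~\ref{lem:laxlean}. For each $\sigma\in\StabD(\CC,\NN)$ choose a set $B(\sigma)$ as in \S\ref{sec:lifting}, and let $V$ be their union.

We begin with (1). Let $\tau\in B(\sigma)$. By Lemma~\ref{lem:massless}, $\tau$ and $\tau_\NN$ have the same massless subcategory $\MM$. Under the splitting \eqref{eq:Y}, and the same splitting of charges in $Y_\MM$, near $\tau$ we have
\[
\Theta^\CC_\MM=(\mathrm{id}\times\Theta^\NN_\MM)\circ\Theta^\CC_\NN,
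\]
where the superscript records the ambient category. The map $\Theta^\CC_\NN$ is a local homeomorphism at $\tau$ by Theorem~\ref{thm:ball}. So condition (iii) of Theorem~\ref{thm:A} holds for $\tau$ exactly when it holds for $\tau_\NN$. This proves (1).

A point with zero charge has no non-zero lean objects, so it has lean support. By (1), the stratum is therefore the closed subset of $V$ on which the charge vanishes on $\Lambda_\NN$. This also gives (3): a point of $V$ with massless subcategory $\MM$ has $\MM\subseteq\NN$, and it lies in the stratum if $\Lambda_\MM=\Lambda_\NN$.

For $\tau=(Q,W)\in B(\sigma)$ and $t\in[0,1]$ put $W_t=W-(1-t)Wp$. As $Zp=0$ we have $\norm{W_t-Z}\le\norm{W-Z}$. By Theorem~\ref{thm:ball} there is a unique $r_t(\tau)\in B(\sigma)$ with charge $W_t$ and restriction $(Q_\NN,tW|_{\Lambda_\NN})$, and it is continuous in $(\tau,t)$. Its slicing is within $\frac1{10}$ of $Q$, so by (1) and (M4) it does not depend on $\sigma$. Thus $r_t$ is a deformation retraction of $V$ onto the stratum, and (2) follows from (1).

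Finally define $\Psi(\tau)=(r_0(\tau)_{\CC/\NN},\tau_\NN)$. This is well defined by Lemma~\ref{lem:massless} and continuous by (M2). Its composite with the charge map of $\Stab(\CC/\NN)$ is $\Theta_\NN$, so it is a local homeomorphism by (S2) and Theorem~\ref{thm:ball}. If $\Psi(\tau)=\Psi(\tau')$ then $r_0(\tau)=r_0(\tau')$ by (M2). Then $\tau$ and $\tau'$ have the same charge, the same restriction to $\NN$, and slicings within $\frac15$ of each other. They are equal by (1) and (M4).
\end{proof}

\section{Glueing along admissible subcategories}

\noindent
Let $\NN\subseteq\CC$ be admissible, with notation and lattices as in Theorem~\ref{thm:D}. We have $i^!j_*=0$. Applying $i^*$ to the triangle $i^!c\to c\to j_*j^*c$ gives a natural triangle in $\NN$
\begin{equation}\label{eq:tri}
i^!c\to i^*c\to\Phi j^*c\to i^!c[1].
\end{equation}
Conversely, let $a\in\CC/\NN$ and let $f\colon x\to\Phi a$ be a morphism in $\NN$. The fibre $c(f)$ of the composite $j_*a\to\Phi a\to\mathrm{cone}(f)$ satisfies
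\begin{equation}\label{eq:lift}
j^*c(f)\cong a,\qquad i^*c(f)\cong x,\qquad i^!c(f)\cong\mathrm{cone}(f)[-1],
\end{equation}
and the middle map of \eqref{eq:tri} for $c(f)$ is isomorphic to $f$.

\subsection{Glued slicings}

\begin{lemma}\label{lem:glued}
For slicings $Q$ of $\NN$ and $R$ of $\CC/\NN$ the categories
\[
(Q*R)(\phi)=\{c:j^*c\in R(\phi),\ i^*c\in Q({\ge}\phi),\ i^!c\in Q({\le}\phi)\}
\]
form a slicing of $\CC$. It restricts to $Q$ and descends to $R$, and $\NN$ meets each of its hearts in a Serre subcategory. Moreover $d(Q*R,Q'*R')=\max\{d(Q,Q'),d(R,R')\}$.
\end{lemma}

\begin{proof}
By \cite[Thm.~1.4.10]{BBD82}, for each $\phi$ there is a t-structure
\begin{equation}\label{eq:bbd}
\big(\{c:j^*c\in R({>}\phi),\ i^*c\in Q({>}\phi)\},\ \{c:j^*c\in R({\le}\phi),\ i^!c\in Q({\le}\phi)\}\big),
\end{equation}
and another with $\ge$ and $<$ in place of $>$ and $\le$. They are nested, and the functors $\NN\to\CC\to\CC/\NN$ are t-exact for them. This gives the Hom-vanishing axiom.

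Truncate an object $c$ with respect to both t-structures at each HN phase $\phi_k$ of $j^*c$. The pieces either lie in $(Q*R)(\phi_k)$, or are killed by $j^*$. Those of the second kind lie in $\NN$ and have $Q$-phases in the intervening open intervals. Since $Q(\phi)\subseteq(Q*R)(\phi)$, refining them by their $Q$-HN filtrations gives an HN filtration of $c$.

The t-structures of this slicing are the glued ones, so $\NN$ meets each heart in the kernel of an exact functor. Formula \eqref{eq:bbd} bounds $d(Q*R,Q'*R')$ from above. Restriction and descent bound it from below.
\end{proof}

\subsection{A mass estimate}

\begin{lemma}\label{lem:mass}
Let $(Q,U)\in\Stab(\NN)$, with mass function $m$. Let $y\to x\to e\to y[1]$ be a triangle with $x\in Q({\ge}\phi)$ and $y\in Q({\le}\phi)$. Then:
\begin{enumerate}
\item $U(x)$ is within $m(e)$ of the ray $\R_{\ge0}e^{i\pi\phi}$;
\item $m(x)\le\Re(e^{-i\pi\phi}U(x))+3m(e)$;
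\item if $x\in Q({>}\phi+\frac14)$ then $m(x)\le3m(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate so that $\phi=0$. Put $s=x^{(0,1]}$ and $e_0=e^{(0,1]}$. The long exact cohomology sequence for the heart $Q(0,1]$ shows that $s\subseteq e_0$ and $x^{>1}\cong e^{>1}$. The remaining piece of $x$ lies in $Q(0)$, and its charge equals its mass. Since $m(e)\ge m(e_0)+m(e^{>1})$, it suffices to prove the three statements with $s$ and $e_0$ in place of $x$ and $e$.

For $0\le\theta<1$ put $\lambda_\theta=\Im(e^{-i\pi\theta}U)$. Any subobject $s'\subseteq e_0$ satisfies
\begin{equation}\label{eq:polygon}
\lambda_\theta(s')\le\lambda_\theta(s'\cap e_0^{>\theta})\le\lambda_\theta(e_0^{>\theta})\le m(e_0),
\end{equation}
because $\lambda_\theta\le0$ on subobjects of $e_0^{\le\theta}$ and $\lambda_\theta\ge0$ on quotients of $e_0^{>\theta}$.

If $\Re U(s)\ge0$, then (1) is the case $\theta=0$. Otherwise $U(s)$ has phase $\alpha\in(\half,1]$, and $\theta=\alpha-\half$ gives $|U(s)|\le m(e_0)$. For (2), bound the mass of each HN factor of $s$ by $|\Re U|+\Im U$. This gives
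\[
m(s)\le\Re U(s)+2\lambda_{1/2}(s^{>1/2})+\lambda_0(s)\le\Re U(s)+3m(e_0).
\]
For (3), we have $\sin(\pi/8)m(s)\le\lambda_{1/8}(s)\le m(e_0)$, and $\sin(\pi/8)>\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) Put $P=Q*R$, $W=Zj^*+Ui^*$ and $\kappa=\kappa(\xi,\tau)=\sin\pi\epsilon$, where $0\le\epsilon<\half$. Let $0\ne c\in P(\phi)$ and $\mu=m_\xi(j^*c)$, so that $Z(j^*c)=\mu e^{i\pi\phi}$. Apply Lemma~\ref{lem:mass} to \eqref{eq:tri}. It shows that $W(c)$ is within $\kappa\mu$ of a point $re^{i\pi\phi}$ with $r\ge\mu$. Hence $W(c)\in S[\phi-\epsilon,\phi+\epsilon]$. It also gives
\[
|W(c)|\ge(1-\kappa)\mu\qquad\text{and}\qquad m_\tau(i^*c)\le|W(c)|+3\kappa\mu.
\]
So $|W(c)|$ is at least a fixed multiple of $\mu+m_\tau(i^*c)$. This quantity is positive, and is at least a fixed multiple of $\norm c$. Thus $W$ is $\epsilon$-aligned with $P$.

Replacing $U$ by $tU$ for small $t>0$ shows that $P$ is approximable. Theorem~\ref{thm:E} and Corollary~\ref{cor:restrict} now give the required stability condition.

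The set $\{\kappa<1\}$ is open by (S3). The glueing map is continuous by (S4) and Lemma~\ref{lem:glued}. It covers a linear isomorphism of charge spaces, so it is a local biholomorphism. Suppose $(\xi,\tau)$ and $(\xi',\tau')$ have the same image. Then $\tau=\tau'$, the charges of $\xi$ and $\xi'$ agree, and their slicings are at distance less than $1$ by Lemma~\ref{lem:glued}. So $\xi=\xi'$ by (S1). The failure at $\kappa=1$ is shown in \S\ref{ex:A2}.

(2) By (S3), $\kappa$ is finite on the whole product of the two components. So we may assume $(R',Z')=\xi$, and that $Q$ is as close to $Q'$ as we wish. Glueing $\xi$ to $(Q,tU)$ and letting $t\to0$ shows that $(Q*R,Zj^*)\in\cStab(\CC)$. Letting $Q\to Q'$ shows the same for $\sigma=(Q'*R,Zj^*)$, whose massless subcategory is $\NN$.

Take $\delta=\frac1{20}$ and $d(Q,Q')<\delta$. Let $c\in(Q'*R)(\phi-\delta,\phi+\delta)$ be $\delta$-lean for $\sigma$. By \eqref{eq:bbd}, $i^*c\in Q'({>}\phi-\delta)$ and $i^!c\in Q'({<}\phi+\delta)$. If $c$ has no massless subobjects then $\Hom(Q'({>}\phi-\half),c)=0$, so $i^!c\in Q'({\le}\phi-\half)$. If it has no massless quotients then, dually, $i^*c\in Q'({>}\phi+\half)$. In both cases there is $\theta$ with $i^!c\in Q({\le}\theta)$ and $i^*c\in Q({>}\theta+\frac14)$. Lemma~\ref{lem:mass}(3) gives $m_\tau(i^*c)\le3\kappa\,m_\xi(j^*c)$. So $\norm c$ is at most a fixed multiple of $m_\xi(j^*c)\le2|Z(j^*c)|$.

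(3) Fix a translate $Q'$, and let $a\in R(\phi)$. Let $c_u$ be the object \eqref{eq:lift} attached to the $Q'$-truncation $(\Phi a)^{>u}\to\Phi a$. For $u=\phi+\frac14$ and $u=\phi+\frac34$ it lies in $(Q'*R)(\phi)$. In the first case it has no massless subobjects, as $i^!c_u\in Q'({\le}\phi-\frac34)$. In the second it has no massless quotients, as $i^*c_u\in Q'({>}\phi+\frac34)$.

By lean support, the difference of these two classes has norm at most a fixed multiple of $|Z(a)|$. The difference is the class of the part of $\Phi a$ with $Q'$-phases in $(\phi+\frac14,\phi+\frac34]$. By \eqref{eq:sector}, the $\tau$-mass of that part obeys a bound of the same form. By hypothesis, finitely many translates $Q'$ account for all the HN factors of $\Phi a$, for all semistable $a$ at once. So $m_\tau(\Phi a)\le Cm_\xi(a)$ for semistable $a$, and then for all $a$ by (S3).
\end{proof}

Following \cite{HR25}, a stability condition $\xi$ on a linear category has a \defn{mass-Hom bound} if for each object $g$ there is a constant $C$ with $\dim\Hom(g,a)\le Cm_\xi(a)$ for all $a$.

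\begin{corollary}\label{cor:finite}
Suppose that either
\begin{enumerate}
\item the component of $\xi$ contains a stability condition whose heart is a length category with finitely many simple objects; or
\item $\CC/\NN$ is the perfect derived category of a smooth and proper dg algebra over a field, and $\xi$ has a mass-Hom bound.
\end{enumerate}
Then $\kappa(\xi,\tau)<\infty$ for every $\tau\in\Stab(\NN)$. Hence every $\tau$ glues to $\xi$ once its charge is scaled down sufficiently, by a factor independent of any translation of its phases.
\end{corollary}

\begin{proof}
By (S3) it suffices to treat semistable $a$, and in (1) we may assume that $\xi$ itself has such a heart and that $a$ lies in it. Then $m_\tau(\Phi a)$ is at most a fixed multiple of the length of $a$. By \eqref{eq:sector}, this length is at most a fixed multiple of $m_\xi(a)$.

In (2), let $g$ be the free module of rank one. By smoothness there is $n$ such that every $a$ is a summand of an $n$-fold extension of shifts of $g\otimes\Hom^\bullet(g,a)$. So $m_\tau(\Phi a)\le n\,m_\tau(\Phi g)\dim\Hom^\bullet(g,a)$ by (S3). Let $\mathsf S$ be the Serre functor. For $a$ of phase $\phi$, the space $\Hom(g,a[k])$ vanishes unless $\phi^-(g)\le\phi+k\le\phi^+(\mathsf Sg)$. So boundedly many $k$ contribute, and the mass-Hom bound finishes the proof.
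\end{proof}

The mass-Hom bound is known on the distinguished component of the stability space of a projective variety \cite{LLL26}.

\section{Examples}

\subsection{The $A_2$ quiver}\label{ex:A2}

Let $\CC=\Db(A_2)$, with non-split sequence $0\to s\to e\to t\to0$, and let $\NN$ be generated by $s$. The quotient is generated by $a=j^*t$, with $j_*a=t$, $j_!a=e$ and $\Phi a=s[1]$. Give both $a$ and $s$ phase $1$ and mass $1$. Then $\kappa=1$ and $t\in(Q*R)(1)$, but the glued charge of $t$ is $Z(a)-U(s)=0$. A stability condition with slicing at distance at most $\half$ from $Q*R$, and with this charge, would have to give $t$ HN factors of phases exactly $\frac32$ and $\half$. The charges of $s$, $e$ and $t$ are all real, so this is impossible. Thus the constant in Theorem~\ref{thm:D}(1) is sharp.

\subsection{Coherent systems on an elliptic curve}\label{ex:systems}

Let $E$ be a complex elliptic curve. Let $\CC$ be the bounded derived category of coherent systems $V\otimes\mathcal O_E\to F$, with $V$ a finite-dimensional vector space and $F$ a coherent sheaf. The systems with $V=0$ generate an admissible subcategory $\NN=\Db(E)$, which we give its numerical lattice. The quotient is generated by the exceptional object $a=\C$, and $\Phi a=\mathcal O_E[1]$. By Corollary~\ref{cor:finite}(1) and Theorem~\ref{thm:D}(2), the point $\sigma=(Q*R,Zj^*)$ has lean support for all $\xi$ and $\tau$.

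Let $\phi$ be the $\xi$-phase of $a$ and $\theta$ the $\tau$-phase of the stable object $\Phi a$. We claim that $\sigma\notin\StabL(\CC)$ on the open set where $\phi<\theta<\phi+1$.

Fix $\delta>0$. Phases of stable objects on $E$ are dense \cite[\S9]{Bri07}. So there are stable $x_n$ with phases in $(\phi,\min\{\theta,\phi+\delta\})$ and $\norm{x_n}\to\infty$. By Riemann--Roch and Serre duality there are non-zero morphisms $f_n\colon x_n\to\Phi a$. By \eqref{eq:lift} and \eqref{eq:bbd}, the objects $c(f_n)$ have phases in $[\phi,\phi+\delta)$. They all have charge $Z(a)$, and their classes are unbounded.

They are also indecomposable. Since $a$ is indecomposable, a splitting would have a non-zero summand in $\NN$. This would be a summand of $x_n$, hence all of $x_n$, and naturality of \eqref{eq:tri} would give $f_n=0$. So lax support fails for every $\delta$.

\subsection{Nilpotent representations}\label{ex:nil}

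This example is taken from \cite[\S10.9]{BPPW}. Consider nilpotent representations of the quiver $1\to2$ with a loop at $1$, with simple objects $s$ at $1$ and $t$ at $2$. Let $P(1)$ be the whole abelian category, and put $Z(s)=0$ and $Z(t)=-1$. This is the limit of the stability conditions with the same slicing and $Z(s)<0$. The uniserial representation with socle $t$ and $n$ composition factors $s$ is lean, and has mass $1$ for every $n$. So lean support fails, and by Theorem~\ref{thm:A} there is no deformation theorem at this point of $\cStab(\CC)$. In particular the hypothesis of Theorem~\ref{thm:ball} cannot be dropped, even when $\Lambda_\NN$ has rank one and $\sigma_{\CC/\NN}$ is a stability condition.

\section{Comparisons with other constructions}\label{sec:comparisons}

\subsection{The lax closure of Broomhead, Pauksztello, Ploog and Woolf}

The massless subcategory, the form of Theorem~\ref{thm:B}, and the idea of testing support on objects of small phase width all come from \cite{BPPW}. So does the observation that Bridgeland's deformation argument uses the original charge only through its phases \cite[\S5.5]{BPPW}. Theorem~\ref{thm:E} extends that observation to all errors $\epsilon<\half$. Its first step, and \eqref{eq:polygon}, are forms of the HN polygon argument used by Bayer \cite{Bay19}.

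Two topics of \cite{BPPW} are not pursued here. Theorem~\ref{thm:B} describes the incidence of strata locally, and we make no claim about a global partial order. We also do not decide when the product structure descends to the quotient stability space.

\subsection{Chou's lifting of weak stability conditions}

Chou \cite{Cho26} gives a torsion-pair criterion for lifting stability conditions on $\CC/\NN$ to weak stability conditions with a prescribed heart on $\NN$. This yields a global product description of the set of such lifts. Lemma~\ref{lem:glued} is a variant in which a whole slicing on $\NN$ is prescribed. For resolutions by K3 surfaces, Chou also shows that the lifts are limits of stability conditions, and Robotis and Vilches \cite{RV26} construct related paths on K3 and Enriques surfaces. Theorems~\ref{thm:A} and~\ref{thm:B} address a different question, namely the structure of a full neighbourhood of a limit.

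\subsection{Glueing after Collins and Polishchuk}

The glueing of \cite{CP10}, and its refinement with the support property by Evangelatos and Haiden \cite{EH26}, require Hom-vanishing between the two hearts and so constrain their relative phases. Theorem~\ref{thm:D} requires both adjoints and a bound on masses, but allows all relative phases.

Halpern-Leistner and Robotis \cite{HR25} prove their manifold-with-corners conjecture at generic admissible points using \cite{CP10}. They point out that the non-generic case calls for a further glueing construction, and that their conjecture implies mass-Hom bounds. Theorem~\ref{thm:D} and Corollary~\ref{cor:finite} supply such a construction for a two-step filtration, and Theorem~\ref{thm:D}(3) is in the spirit of their implication. We do not prove their conjecture, which concerns a different topology and more general decompositions.

\subsection{Completions and homotopy types}

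Proposition~\ref{prop:complete} is analogous to Woolf's completeness theorem for Bridgeland's metric \cite{Woo12}. Bolognese \cite{Bol23} completes the stability manifold in a different metric, pulled back from the space of charges. Convexity of sets of charges also underlies Li's real reduction of the stability manifold \cite[\S2.5]{Li25}, where the imaginary part of the charge is fixed.

Components of stability manifolds need not be aspherical, by work of Chen, Huang, Qiu and Yu \cite{CHQY26}. By Theorem~\ref{thm:C}, the same is true of the lax closure and of its deepest stratum. The contractible quotient stability space of \cite{BPPW} collapses that stratum to a point, and Theorem~\ref{thm:C} shows that the stratum carries the entire homotopy type of $\Stab(\CC)$.

\begin{thebibliography}{CHQY26}

\bibitem[Bay19]{Bay19} A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019), 1597--1613.

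\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bol23]{Bol23} B.~Bolognese, \emph{A local compactification of the Bridgeland stability manifold}, arXiv:2006.04189.

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007), 317--345.

\bibitem[BPPW]{BPPW} N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf, \emph{Partial compactification of stability manifolds via massless semistable objects}, arXiv:2208.03173.

\bibitem[CHQY26]{CHQY26} D.~Chen, J.~Huang, Y.~Qiu and F.~Yu, \emph{Non-asphericity of strata of genus-one differentials and stability spaces}, arXiv:2606.24135.

\bibitem[Cho26]{Cho26} T.-Y.~Chou, \emph{Stability manifolds and resolutions of singularities}, arXiv:2611.21297.

\bibitem[CP10]{CP10} J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. 14 (2010), 563--607.

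\bibitem[EH26]{EH26} C.~Evangelatos and F.~Haiden, \emph{Gluing abelian categories and stability conditions}, arXiv:2608.21201.

\bibitem[HR25]{HR25} D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[HRS96]{HRS96} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996), no.~575.

\bibitem[Ike21]{Ike21} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021), 136--157.

\bibitem[Li25]{Li25} C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.

\bibitem[LLL+26]{LLL26} C.~Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[RV26]{RV26} A.-A.~Robotis and N.~Vilches, \emph{Degenerate complex structures on surfaces and stability conditions}, arXiv:2610.40035.

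\bibitem[Woo12]{Woo12} J.~Woolf, \emph{Some metric properties of spaces of stability conditions}, Bull. Lond. Math. Soc. 44 (2012), 1274--1284.

\end{thebibliography}

\end{document}
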